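\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[height=8.2in,width=6in,letterpaper]{geometry}
\usepackage{natbib}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[colorlinks=true,citecolor=blue,breaklinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corr}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\vx}{\bm{x}}
\newcommand{\one}{\bm{1}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{On inequalities for normalized Hall--Littlewood,\\ $q$-Whittaker and Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrule
\vskip0.4cm

\begin{abstract}
We show that Hall--Littlewood and $q$-Whittaker polynomials, normalized at $(1,\ldots,1)$, increase along the dominance order at every point of the nonnegative orthant. This answers the Hall--Littlewood part of a question raised by Sra~[2016]. It also establishes, in any number of variables, the limiting cases $q=0$ and $t=0$ of a conjecture of Chen, Khare and Sahi. For Macdonald polynomials with arbitrary $0\le q,t<1$ we prove the companion inequality for containment of partitions. The proofs compare random walks on partitions and need no formula for the normalizing constants.
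\end{abstract}

We extend the majorization inequality for normalized Schur functions to Hall--Littlewood and $q$-Whittaker polynomials, and we prove a containment inequality for all Macdonald polynomials with parameters in $[0,1)$.

Let $\vx=(x_1,\ldots,x_n)$ and $\one=(1,\ldots,1)$. Fix $0\le q,t<1$, and let $P_\lambda(\vx;q,t)$ be the monic Macdonald polynomial indexed by a partition $\lambda$ with at most $n$ parts \citep[Ch.~VI]{mac}. It is a Schur polynomial when $q=t$, a \emph{Hall--Littlewood polynomial} when $q=0$, and a \emph{$q$-Whittaker polynomial} when $t=0$. The \emph{normalized Macdonald polynomial} is
\begin{equation}
  S_\lambda(\vx)\equiv S_\lambda(\vx;q,t):=\frac{P_\lambda(\vx;q,t)}{P_\lambda(\one;q,t)}.
\end{equation}
Put $\sigma_k(\lambda)=\lambda_1+\cdots+\lambda_k$, and write $|\lambda|$ for the sum of all parts. We write $\mu\prec_w\lambda$ (\emph{weak majorization}) if $\sigma_k(\mu)\le\sigma_k(\lambda)$ for all $k$, and $\mu\prec\lambda$ (\emph{majorization}, or dominance) if moreover $|\mu|=|\lambda|$. We write $\mu\subseteq\lambda$ (\emph{containment}) if $\mu_i\le\lambda_i$ for all $i$.

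For Schur polynomials, \citet{cgs} conjectured that $\mu\prec\lambda$ implies $S_\mu(\vx)\le S_\lambda(\vx)$ for $\vx\ge0$. \citet{sra} proved this, and suggested that such inequalities might also hold for Jack, Hall--Littlewood and Macdonald polynomials. \citet{kt} found the version for weak majorization, and \citet{mn} treated spherical functions of Riemannian symmetric spaces. For Jack polynomials, \citet{cs} proved a containment inequality, and the majorization inequality is a theorem of \citet{ms1}, who then extended it to all root systems \citep{ms2}. For Macdonald polynomials, \citet{ms1} normalize at $t^\delta=(t^{n-1},\ldots,t,1)$ and obtain an inequality on a discrete family of rays. With that normalization the inequality fails on the full orthant \citep[Example~5.1]{cks}. The expected statement on the full orthant is the following.

\begin{conj}[\protect{\citep[\S5]{cks}}]\label{conj}
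The inequality $S_\mu(\vx;q,t)\le S_\lambda(\vx;q,t)$ holds for all $\vx\ge0$ if and only if $\mu\prec\lambda$.
\end{conj}

\noindent\citet{cks} take $0<q,t<1$ and settle the case $n=2$. By continuity, their conjecture predicts the same inequality for Hall--Littlewood and $q$-Whittaker polynomials. Our main result confirms this for every $n$.

\begin{theorem}\label{thm:main}
Let $0\le q,t<1$, with $q=0$ or $t=0$. If $\mu\prec\lambda$ and $\vx\ge0$, then
\[
  S_\mu(\vx;q,t)\le S_\lambda(\vx;q,t).
\]
\end{theorem}

For a prime $p$, the number $S_\lambda(\vx;0,1/p)$ is the quotient of a spherical function of $GL_n(\mathbb{Q}_p)$ by the Harish-Chandra function $\Xi$, evaluated on the double coset indexed by $\lambda$ \citep[\S V.3]{mac}. So Theorem~\ref{thm:main} says that these quotients increase along the dominance order when the Satake parameter $\vx$ is positive. Our second result holds on the whole parameter square.

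\begin{theorem}\label{thm:cont}
Let $0\le q,t<1$. If $\mu\subseteq\lambda$ and $\vx\in[1,\infty)^n$, then
\[
  S_\mu(\vx;q,t)\le S_\lambda(\vx;q,t).
\]
\end{theorem}

Together the two theorems characterize weak majorization when $qt=0$ (Corollary~\ref{cor:final}). We do not prove Conjecture~\ref{conj} for positive $q\ne t$. Proposition~\ref{prop:transfer} reduces that case to a statement which does not involve $\vx$.

The arguments of \citet{sra} and \citet{ms1} express the normalized polynomial as a symmetric convex function of a shift of $\lambda$, and their normalizing constants are explicit products. The constant $P_\lambda(\one;q,t)$ does not factor in general, and we take a different route. We recover $S_\lambda(\vx)$ from the long-time behavior of a random walk started at $\lambda$, and we show that two such walks can be kept in order. The idea of comparing Markov chains on partitions in the dominance order is taken from \citet{bg}.

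\section{Random walk representation for Macdonald polynomials}
\label{sec:walk}

Let $\cD_n$ be the set of weakly decreasing vectors in $\Z^n$. Extend $P_\lambda$ to $\lambda\in\cD_n$ by $P_{\lambda+\one}=x_1\cdots x_nP_\lambda$. We write $\ve_i$ for the unit vectors, $\ve_I=\sum_{i\in I}\ve_i$, and $e_r$ for the elementary symmetric polynomials.

We use two formulas from \citet[VI.(6.24), \S VI.6 Example~2, and \S VI.7]{mac}. The first is the Pieri rule
\begin{equation}\label{eq:pieri}
  e_rP_\lambda=\sum_{|I|=r}\psi'_{\lambda+\ve_I/\lambda}\,P_{\lambda+\ve_I}.
\end{equation}
Only terms with $\lambda+\ve_I\in\cD_n$ occur, and their coefficients are positive. The second is
\begin{equation}\label{eq:gt}
  P_\nu(\vx)=\sum_{\Gamma}\psi_\Gamma\prod_{k=1}^nx_k^{|\nu^k|-|\nu^{k-1}|},
\end{equation}
a sum over Gelfand--Tsetlin patterns $\Gamma=(\nu^1,\ldots,\nu^n)$ with $\nu^n=\nu$. The weight $\psi_\Gamma$ is a product of factors $f(q^dt^l)^{\pm1}$, where $f(u)=(tu;q)_\infty/(qu;q)_\infty$, $l\ge0$, and $d\ge0$ is the difference of the entries of $\Gamma$ at two (possibly equal) positions. The list of positions, values of $l$ and signs depends only on $n$.

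Since $f$ is positive and continuous on $[0,1]$, the weights lie between two positive constants depending on $n,q,t$. In particular $P_\nu(\one)$ grows at most polynomially in $\nu$. Also, $P_\nu$ depends continuously on $(q,t)\in[0,1)^2$.

By~\eqref{eq:pieri}, the numbers
\begin{equation}\label{eq:walk}
  p(\lambda,\lambda+\ve_i)=\psi'_{\lambda+\ve_i/\lambda}\,\frac{P_{\lambda+\ve_i}(\one)}{nP_\lambda(\one)}
\end{equation}
are the transition probabilities of a Markov chain $(X_T)_{T\ge0}$ on $\cD_n$. We call it the \emph{Pieri walk}; chains of this kind are familiar from the theory of Macdonald processes \citep{bc}. Let $\E_\lambda$ denote expectation for the walk started at $\lambda$.

\begin{prop}\label{prop:limit}
Let $x_1>\cdots>x_n>0$. There is a constant $C(\vx)>0$ such that, for every partition $\lambda\in\cD_n$,
\[
  \lim_{T\to\infty}T^{-\binom n2}\Bigl(\frac{n}{e_1(\vx)}\Bigr)^{T}\,\E_\lambda\bigl[\vx^{X_T}\bigr]=C(\vx)\,S_\lambda(\vx).
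\]
\end{prop}

\begin{proof}
Let $\E^{\vx}_\lambda$ refer to the chain with transition probabilities $\psi'_{\nu/\lambda}P_\nu(\vx)/(e_1(\vx)P_\lambda(\vx))$. Comparing the probabilities of a path under the two chains gives
\begin{equation}\label{eq:tilt}
  \Bigl(\frac{n}{e_1(\vx)}\Bigr)^{T}\E_\lambda\bigl[\vx^{X_T}\bigr]
  =S_\lambda(\vx)\,\E^{\vx}_\lambda[R(X_T)],\qquad R(\nu):=P_\nu(\one)\,\frac{\vx^\nu}{P_\nu(\vx)}.
\end{equation}

Parametrize the patterns in~\eqref{eq:gt} by $d_i^k=\nu_i-\nu_i^k\ge0$ for $i\le k<n$. Then
\[
  P_\nu(\vx)/\vx^\nu=\sum\nolimits_\Gamma\psi_\Gamma\prod\nolimits_{i\le k<n}(x_{k+1}/x_k)^{d_i^k}.
\]
This quotient is at least $1$ and is bounded in $\nu$. By dominated convergence it has a limit when all gaps $\nu_i-\nu_{i+1}$ tend to infinity.

Next suppose that $\nu/T\to\vx/e_1(\vx)$. By Weyl's dimension formula, the number of patterns is asymptotic to a positive multiple of $T^{\binom n2}$. For fixed $M$, only $O(T^{\binom n2-1})$ of them have entries at two distinct positions that differ by at most $M$. As all these differences grow, $\psi_\Gamma$ tends to a positive constant. Hence $T^{-\binom n2}R(\nu)$ tends to a constant $C(\vx)>0$.

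Finally, for $\bm y>0$ we have $\bm y^\nu/\vx^\nu\le C'P_\nu(\bm y)/P_\nu(\vx)$ with $C'$ independent of $\nu$. By~\eqref{eq:pieri},
\[
  \E^{\vx}_\lambda\Bigl[\frac{P_{X_T}(\bm y)}{P_{X_T}(\vx)}\Bigr]=\Bigl(\frac{e_1(\bm y)}{e_1(\vx)}\Bigr)^T\frac{P_\lambda(\bm y)}{P_\lambda(\vx)}.
\]
Take $\bm y$ to be $\vx$ with its $i$th coordinate multiplied by $e^\theta$. Then the moment generating function of the $i$th coordinate of $X_T$ is bounded, up to a factor independent of $T$, by that of a binomial variable with parameters $T$ and $x_i/e_1(\vx)$. Chernoff's bound shows that $X_T/T\to\vx/e_1(\vx)$ in probability for this chain. The variables $T^{-\binom n2}R(X_T)$ are uniformly bounded because $|X_T|=|\lambda|+T$. Their expectations therefore tend to $C(\vx)$, and~\eqref{eq:tilt} finishes the proof.
\end{proof}

We say that a Markov chain \emph{preserves} a partial order $\le$ if, whenever $\mu\le\lambda$, one step from $\mu$ and one step from $\lambda$ can be coupled so that the outcomes are in the same order. Couplings can be composed, so it is enough to check covering pairs.

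\begin{corr}\label{cor:reduce}
If the Pieri walk preserves $\prec$, then $S_\mu\le S_\lambda$ on $[0,\infty)^n$ whenever $\mu\prec\lambda$. If it preserves $\subseteq$, then $S_\mu\le S_\lambda$ on $[1,\infty)^n$ whenever $\mu\subseteq\lambda$.
\end{corr}

\begin{proof}
By symmetry and continuity we may take $x_1>\cdots>x_n>0$. The function $\nu\mapsto\vx^\nu$ is then increasing for $\prec$, and also for $\subseteq$ if $x_n\ge1$. Hence $\E_\mu[\vx^{X_T}]\le\E_\lambda[\vx^{X_T}]$ for all $T$, and Proposition~\ref{prop:limit} applies.
\end{proof}

\section{Containment inequality for Macdonald polynomials}
\label{sec:cont}

To use Corollary~\ref{cor:reduce} we need inequalities among the constants $P_\lambda(\one)$. We obtain them by writing these constants as sums of positively correlated weights.

A function $F\ge0$ on $\Z^k$ is \emph{log-supermodular} if $F(a\vee b)F(a\wedge b)\ge F(a)F(b)$, where $\vee$ and $\wedge$ are taken coordinatewise. Functions on the sublattice $\cD_k$ are extended by zero. Products of log-supermodular functions are log-supermodular, and so is $g(a_i-a_j)$ for a log-concave sequence $g$. Summing over some of the coordinates preserves the property, provided that the sums converge \citep{ad,kr}.

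\begin{lemma}\label{lem:unique}
Suppose that $F:\cD_n\to\R$ satisfies $\sum_{|I|=r}\psi'_{\lambda+\ve_I/\lambda}F(\lambda+\ve_I)=\binom nrF(\lambda)$ for all $\lambda$ and $r$. Then $F(\lambda)=F(0)P_\lambda(\one)$.
\end{lemma}

\begin{proof}
Define a linear functional on symmetric Laurent polynomials by $\ell(P_\lambda)=F(\lambda)$. Then $\ell(e_rh)=e_r(\one)\ell(h)$ for all $h$. Since $e_1,\ldots,e_n,e_n^{-1}$ generate this algebra, $\ell(h)=h(\one)\ell(1)$.
\end{proof}

\begin{theorem}\label{thm:super}
Let $0<q,t<1$. Then $Z_n(\lambda):=P_\lambda(\one;q,t)/P_\lambda(t^\delta;q,t)$ is log-supermodular on $\cD_n$.
\end{theorem}

The proof uses a lattice analogue of the kernel recursion of \citet{hr}. For other recursions built from the Cauchy kernel see \citet{glo}.

\begin{proof}
We use induction on $n$, starting from $Z_1=1$. Put
\[
  A_I(y)=t^{\binom{|I|}2}\prod_{i\in I,\,j\notin I}\frac{ty_i-y_j}{y_i-y_j},\qquad
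  \mathsf D_y(u)=\sum_Iu^{|I|}A_I(y)\,\mathsf T_I,
\]
where $\mathsf T_I$ multiplies $y_i$ by $q$ for each $i\in I$. In terms of $\Omega_\lambda=P_\lambda/P_\lambda(t^\delta)$, the Pieri rule reads \citep[\S VI.6]{mac}
\begin{equation}\label{eq:pieri2}
  e_r\Omega_\lambda=\sum_{|I|=r}A_I(y)\,\Omega_{\lambda+\ve_I},\qquad y_i=q^{\lambda_i}t^{n-i}.
\end{equation}
Here $A_I(y)$ is positive if $\lambda+\ve_I\in\cD_n$, and zero otherwise.

Consider the Cauchy kernel in $n$ and $n-1$ variables,
\[
  \Pi(y,z)=\prod_{i=1}^n\prod_{j=1}^{n-1}\frac{(ty_iz_j;q)_\infty}{(y_iz_j;q)_\infty}.
\]
It expands in products $P_\nu(y)P_\nu(z)$ with $\nu_n=0$, and $\mathsf D_y(u)$ acts on $P_\nu(y)$ by the scalar $\prod_i(1+uq^{\nu_i}t^{n-i})$ \citep[\S VI.4]{mac}. Therefore
\begin{equation}\label{eq:kernel}
  \mathsf D_y(u)\,\Pi=(1+u)\,\mathsf D_z(tu)\,\Pi.
\end{equation}
After division by $\Pi$ this is an identity of rational functions. We may thus evaluate it at $y$ as in~\eqref{eq:pieri2} and at $z_j=-1/w_j$, where $w_j=w_j(\mu)=q^{\mu_j}t^{n-1-j}$ and $\mu\in\cD_{n-1}$. There $\Pi$ takes the positive value
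\[
  K(\lambda,\mu)=\prod\nolimits_{i,j}\phi(y_i/w_j),\qquad\phi(v)=(-tv;q)_\infty/(-v;q)_\infty.
\]
The term $J$ of $\mathsf D_z$ replaces $\mu$ by $\mu-\ve_J$. Its coefficient $A_J(1/w)$ vanishes if $\mu-\ve_J\notin\cD_{n-1}$.

Define $m(\mu)=\prod_{i<j}g_{j-i}(\mu_i-\mu_j)$, where $g_k(0)=1$ and
\begin{equation}\label{eq:g}
  \frac{g_k(d+1)}{g_k(d)}=\frac1t\cdot\frac{1-ts}{1-s}\cdot\frac{1-qs}{1-qs/t},\qquad s=q^dt^k,\quad d\ge0.
\end{equation}
Comparing the factors that belong to each pair $i<j$ shows that
\begin{equation}\label{eq:balance}
  m(\mu+\ve_J)\,A_J\bigl(1/w(\mu+\ve_J)\bigr)=m(\mu)\,A_J\bigl(w(\mu)\bigr)
\end{equation}
whenever $\mu$ and $\mu+\ve_J$ lie in $\cD_{n-1}$. We claim that $Z_n$ is a positive multiple of
\begin{equation}\label{eq:sum}
  F(\lambda)=\sum_{\mu\in\cD_{n-1}}K(\lambda,\mu)\,m(\mu)\,t^{-|\mu|}Z_{n-1}(\mu).
\end{equation}

We first check convergence. For fixed $\lambda$ we have
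\[
  K(\lambda,\mu)\le Ct^{\,n\sum_j\max(\mu_j,0)},\qquad
  m(\mu)\le Ct^{-\sum_j(n-2j)\mu_j},\qquad
  Z_{n-1}(\mu)\le P_\mu(\one)\,t^{-\sum_j(j-1)\mu_j}.
\]
The total power of $t$ contributed by $\mu_j$ is $n\max(\mu_j,0)-(n-j)\mu_j\ge|\mu_j|$. Since $P_\mu(\one)$ grows polynomially, the sum converges.

Now apply~\eqref{eq:kernel} under the sum, and use~\eqref{eq:balance} to move the shifts of $\mu$ onto the factor $t^{-|\mu|}Z_{n-1}(\mu)=\Omega_\mu(t^{-1},\ldots,t^{-1})$. By~\eqref{eq:pieri2} in $n-1$ variables, the result is
\[
  \sum\nolimits_Iu^{|I|}A_I(y)F(\lambda+\ve_I)=(1+u)(1+tu\cdot t^{-1})^{n-1}F(\lambda)=(1+u)^nF(\lambda).
\]
Lemma~\ref{lem:unique}, applied to $F(\lambda)P_\lambda(t^\delta)$, gives $F=F(0)Z_n$ as claimed.

The quotient $\phi(qv)/\phi(v)=(1+v)/(1+tv)$ increases with $v$, so $\phi(y_i/w_j)$ is log-concave in $\lambda_i-\mu_j$. The right side of~\eqref{eq:g} increases with $s\in(0,t]$, so $g_k$ is log-concave. With the induction hypothesis, the summand in~\eqref{eq:sum} is log-supermodular in $(\lambda,\mu)$. Hence $F$ is log-supermodular.
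\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
By continuity we may assume $q,t>0$. By~\eqref{eq:pieri2},
\[
  p(\mu,\mu+\ve_i)=\frac{Z_n(\mu+\ve_i)}{nZ_n(\mu)}\prod_{k\ne i}\frac{t-y_k/y_i}{1-y_k/y_i},\qquad y_k=q^{\mu_k}t^{n-k}.
\]
Let $\lambda=\mu+\ve_j\in\cD_n$, and let $i\ne j$ be such that $\mu+\ve_i\in\cD_n$. All factors above are positive. When $\mu$ is replaced by $\lambda$, the first quotient does not decrease, by Theorem~\ref{thm:super}. The ratio $\rho=y_j/y_i$ is multiplied by $q$ and stays on the same side of $1$, and $(t-\rho)/(1-\rho)$ is decreasing on each side of $1$. Hence $p(\lambda,\lambda+\ve_i)\ge p(\mu,\mu+\ve_i)$.

We can therefore couple the steps so that $\lambda$ gains $\ve_i$ whenever $\mu$ gains $\ve_i$ with $i\ne j$. If $\mu$ gains $\ve_j$ it becomes $\lambda$, which is contained in every successor of $\lambda$. So the Pieri walk preserves $\subseteq$, and Corollary~\ref{cor:reduce} applies.
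\end{proof}

\section{Majorization inequality for Hall--Littlewood and \texorpdfstring{$q$}{q}-Whittaker polynomials}
\label{sec:maj}

We handle both families at once by passing to a chain that removes boxes. In the algebra of symmetric functions, write $e_1^N=\sum_{|\lambda|=N}\dim(\lambda)P_\lambda$. The \emph{removal chain} with parameters $(q,t)$ moves from a nonempty partition $\lambda$ to a partition $\nu\subseteq\lambda$ with $|\nu|=|\lambda|-1$ with probability
\[
  \psi'_{\lambda/\nu}\dim(\nu)/\dim(\lambda).
\]

\begin{prop}\label{prop:transfer}
If the removal chain with parameters $(q,t)$ preserves $\prec$, then so do the Pieri walks with parameters $(q,t)$ and $(t,q)$, for every $n$.
\end{prop}

\begin{proof}
The automorphism $\omega_{q,t}$ sends $P_\lambda(\cdot\,;q,t)$ to a multiple of $P_{\lambda'}(\cdot\,;t,q)$, and $e_1$ to a multiple of $e_1$ \citep[VI.(5.1)]{mac}. Such rescalings do not affect the removal probabilities. Thus conjugation of partitions exchanges the removal chains for $(q,t)$ and $(t,q)$. It reverses $\prec$, so both chains preserve $\prec$. It now suffices to obtain each Pieri walk as a limit of the removal chain with the same parameters.

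For $\lambda\in\cD_n$ and large $L$, put $\lambda^L=(L-\lambda_n,\ldots,L-\lambda_1)$. Then $\mu\prec\lambda$ if and only if $\mu^L\prec\lambda^L$. On the torus $|z_1|=\cdots=|z_n|=1$ we have $P_{\lambda^L}=e_n^L\overline{P_\lambda}$, and the $P_\lambda$ are orthogonal for the weight $\Delta(z)=\prod_{i\ne j}(z_i/z_j;q)_\infty/(tz_i/z_j;q)_\infty$ \citep[\S VI.9]{mac}. For $\nu=\lambda+\ve_i\in\cD_n$ this gives
\[
  \psi'_{\lambda^L/\nu^L}=\psi'_{\nu/\lambda}\frac{\|P_\nu\|^2}{\|P_\lambda\|^2},\qquad
  \dim(\lambda^L)=\frac{I_L(\lambda)}{\|P_\lambda\|^2},\qquad
  I_L(\lambda):=\int e_1^{\,nL-|\lambda|}e_n^{-L}P_\lambda\,\Delta.
\]
So the removal chain moves from $\lambda^L$ to $\nu^L$ with probability $\psi'_{\nu/\lambda}I_L(\nu)/I_L(\lambda)$.

The integrand is homogeneous of degree zero, so we may set $z_n=1$. Then $|e_1(z)|\le n$, with equality only at $z=\one$. Near this point write $z_j=e^{\mathrm i\theta_j}$, and let $\bar\theta$ be the mean of the $\theta_j$. For some $c>0$,
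\[
  \frac{e_1^n}{e_n}=n^n\exp\Bigl(-\frac12\sum_j(\theta_j-\bar\theta)^2+O(|\theta|^3)\Bigr),\qquad
  \Delta=\bigl(c+O(|\theta|)\bigr)\prod_{i<j}(\theta_i-\theta_j)^2.
\]
Laplace's method yields $I_L(\lambda)\sim c'L^{-(n^2-1)/2}\,n^{nL-|\lambda|}P_\lambda(\one)$, with $c'>0$ independent of $\lambda$. Hence the transition probabilities converge to~\eqref{eq:walk}. For $\mu\prec\lambda$, any subsequential limit of the ordered couplings from $\mu^L$ and $\lambda^L$ is an ordered coupling for the Pieri walk.
\end{proof}

In view of Corollary~\ref{cor:reduce} and Proposition~\ref{prop:transfer}, Theorem~\ref{thm:main} is a consequence of the next result. (The point $q=t=0$ is covered by continuity.)

\begin{theorem}\label{thm:key}
For $0<t<1$, the removal chain with parameters $(0,t)$ preserves $\prec$.
\end{theorem}

\citet{bg} proved the Schur case of this statement from Weyl's dimension formula. In the Hall--Littlewood case they conjectured inequalities between individual transition probabilities. We do not prove those inequalities; we work with tail sums, which are enough for the coupling.

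We first make the chain explicit. When $q=0$ and the box $\lambda/\nu$ lies in column $c$, we have $\psi'_{\lambda/\nu}=1+t+\cdots+t^{k-1}$, where $k$ is the multiplicity of $c$ in $\lambda$ \citep[III.(3.2)]{mac}. Put
\[
  \tau=1/t,\qquad G(\lambda)=\tau^{\sum_i(i-1)\lambda_i}\dim(\lambda).
\]
We regard $G$ as a symmetric function of a list of nonnegative integers, in which zeros are ignored. Then every nonempty partition $\lambda$ satisfies
\begin{equation}\label{eq:rec}
  G(\lambda)=\sum_{i:\,\lambda_i>0}\tau^{i-1}G(\lambda-\ve_i).
\end{equation}
The removal chain selects a nonzero row $i$ with probability
\[
  \pi_\lambda(i)=\tau^{i-1}G(\lambda-\ve_i)/G(\lambda),
\]
and moves to the decreasing rearrangement $\lambda^{(i)}$ of $\lambda-\ve_i$. We set $\pi_\lambda(i)=0$ if $\lambda_i=0$.

Rows of equal length will require a quadratic inequality for $G$. It rests on the following form of the Gaussian identity of \citet{cher}; see also the Dehn twist operator of \citet{ss}. We include a short proof.

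\begin{lemma}\label{lem:gauss}
Let $0<q<1$. For $\mu\in\cD_n$ put $W(\mu)=P_\mu(\one;q,0)$ and $m_0(\mu)=\prod_{i<n}(q;q)_{\mu_i-\mu_{i+1}}^{-1}$. There is a constant $C>0$ such that
\[
  W(\lambda)=C\sum_{\mu\in\cD_n}q^{\|\lambda-\mu\|^2/2}\,m_0(\mu)W(\mu)\qquad\text{for all }\lambda\in\cD_n.
\]
\end{lemma}

\begin{proof}
For $I\subseteq\{1,\ldots,n\}$ put
\[
  U_I(\lambda)=\prod_{i\notin I,\ i+1\in I}(1-q^{\lambda_i-\lambda_{i+1}}),\qquad
  U^*_I(\mu)=\prod_{i\in I,\ i+1\notin I}(1-q^{\mu_i-\mu_{i+1}}),
\]
with $1\le i<n$ in both products. At $t=0$ the Pieri coefficient $\psi'_{\lambda+\ve_I/\lambda}$ is $U_I(\lambda)$. The numbers $U_I(\lambda)$ and $U_I^*(\mu)$ vanish when $\lambda+\ve_I$ and $\mu-\ve_I$, respectively, leave $\cD_n$. If $\mu$ and $\mu+\ve_I$ lie in $\cD_n$, then $m_0(\mu+\ve_I)U_I^*(\mu+\ve_I)=m_0(\mu)U_I(\mu)$.

With $a_i=q^{\lambda_i}$ and $b_i=q^{-\mu_i}$, we claim that
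\[
  \sum_{|I|=r}U_I(\lambda)\prod_{i\in I}a_ib_i=\sum_{|I|=r}U^*_I(\mu)\prod_{i\in I}a_ib_i.
\]
Indeed, after expansion each side is a sum over collections of $r$ pairwise disjoint subsets of $\{1,\ldots,n\}$ of the form $\{i\}$ or $\{i,i+1\}$, with weights $a_ib_i$ and $-a_ib_{i+1}$ respectively. So the kernel $K_0(\lambda,\mu)=q^{\|\lambda-\mu\|^2/2}$ satisfies
\[
  \sum\nolimits_{|I|=r}U_I(\lambda)K_0(\lambda+\ve_I,\mu)=\sum\nolimits_{|I|=r}U_I^*(\mu)K_0(\lambda,\mu-\ve_I).
\]
The sum in the lemma converges, because $m_0$ is bounded and $W$ grows polynomially. Moving the shifts onto $W$ and using~\eqref{eq:pieri}, we see that this positive sum satisfies the hypothesis of Lemma~\ref{lem:unique}.
\end{proof}

\begin{prop}\label{prop:tie}
For every list $\kappa$ of nonnegative integers and all integers $c,d\ge1$,
\begin{equation}\label{eq:tie}
  \frac{G(\kappa,c,c-1,d-1)}{G(\kappa,c,c,d-1)}\le\frac{G(\kappa,c-1,c-1,d)}{G(\kappa,c,c-1,d)}.
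\end{equation}
\end{prop}

\begin{proof}
For $c=d$ the two sides agree, so let $c\ne d$. In this proof we use Lemma~\ref{lem:gauss} with $q$ equal to the number $t$. Let $\alpha$ be the conjugate of the partition with parts $(\kappa,c,c-1,d-1)$. The other three lists in~\eqref{eq:tie} have conjugates $\alpha+\ve_c$, $\alpha+\ve_d-\ve_c$ and $\alpha+\ve_d$.

The dual Cauchy identity \citep[VI.(5.4)]{mac} states that $\sum_\beta P_\beta(\vx;q,0)P_{\beta'}(\bm y;0,q)=\prod_{i,j}(1+x_iy_j)$. Setting $\vx=\one/n$ and letting $n\to\infty$ gives
\[
  n^{-|\beta|}W(\beta)\longrightarrow\dim(\beta')/|\beta|!.
\]
Moreover $\sum_i(i-1)\beta'_i=(\|\beta\|^2-|\beta|)/2$. Factors that depend only on the size cancel in~\eqref{eq:tie}. It therefore suffices to prove, for large $n$ and $V(\beta)=q^{-\|\beta\|^2/2}W(\beta)$, that
\begin{equation}\label{eq:V}
  V(\alpha)V(\alpha+\ve_d)\le V(\alpha+\ve_c)V(\alpha+\ve_d-\ve_c).
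\end{equation}

Let $\mu\in\cD_n$ be random, with law proportional to $q^{\|\alpha-\mu\|^2/2}m_0(\mu)W(\mu)$. By Lemma~\ref{lem:gauss}, $V(\alpha+\gamma)/V(\alpha)=\E[q^{-\langle\gamma,\mu\rangle}]$ whenever $\alpha+\gamma\in\cD_n$. Change variables to $s=-\mu_c$ and $\nu=\mu+s\one$, so that $\nu_c=0$. Then~\eqref{eq:V} becomes
\begin{equation}\label{eq:fkg}
  \E[q^sq^{-\nu_d}]\le\E[q^s]\,\E[q^{-\nu_d}].
\end{equation}

Both $m_0$ and $W$ are invariant under adding $\one$. The law of $(s,\nu)$ is thus proportional to
\[
  m_0(\nu)W(\nu)\prod\nolimits_jq^{(\nu_j-s-\alpha_j)^2/2}
\]
on the sublattice $\nu_c=0$. Apart from $W$, this is a product of log-concave functions of differences of coordinates. The function $W$ is log-supermodular by Theorem~\ref{thm:super} with parameters $(q,u)$ and $u\to0$, since $u^{-\sum_i(i-1)\nu_i}P_\nu(u^\delta;q,u)\to1$. So the law is log-supermodular.

By the FKG inequality \citep{fkg}, a decreasing and an increasing function are negatively correlated under a log-supermodular law on a finite distributive lattice. Apply this to $q^s$ and $q^{-\nu_d}$ on large boxes and pass to the limit by monotone convergence. This proves~\eqref{eq:fkg}.
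\end{proof}

Given $\mu\prec\lambda$, call an index $l\ge0$ \emph{tight} if $\sigma_l(\mu)=\sigma_l(\lambda)$.

\begin{lemma}\label{lem:rows}
Let $\mu\prec\lambda$, $\lambda_a>0$ and $\mu_b>0$. If no tight index $l$ satisfies $a\le l<b$, then $\mu^{(b)}\prec\lambda^{(a)}$.
\end{lemma}

\begin{proof}
Let $\bar a$ be the last row of $\lambda$ of length $\lambda_a$, and let $\bar b$ be the last row of $\mu$ of length $\mu_b$. Then $\lambda^{(a)}=\lambda-\ve_{\bar a}$ and $\mu^{(b)}=\mu-\ve_{\bar b}$. If the conclusion fails, some tight $l$ satisfies $\bar a\le l<\bar b$, and the hypothesis forces $l\ge b$.

On the interval $[b-1,\bar b]$ the function $k\mapsto\sigma_k(\lambda)-\sigma_k(\mu)$ is concave and nonnegative, and it vanishes at the interior point $l$. So it vanishes on the whole interval. Thus $b-1$ is tight and $\lambda_b=\cdots=\lambda_{\bar b}$. As $\bar a<\bar b$, the latter implies $\bar a\le b-1$. The index $b-1$ now contradicts the hypothesis.
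\end{proof}

Let $B_m(\lambda)=\sum_{i>m}\pi_\lambda(i)$. For $u\in(0,1]$, the \emph{row of $\lambda$ at level $u$} is the least $a$ with $1-B_a(\lambda)\ge u$. It has law $\pi_\lambda$ when $u$ is uniform. The next proposition is the main step, and its proof is a maximum principle.

\begin{prop}\label{prop:tails}
If $\mu\prec\lambda$ are nonempty and $m$ is tight, then $B_m(\mu)\le B_m(\lambda)$.
\end{prop}

\begin{proof}
We use induction on $N=|\lambda|$, the case $N=1$ being trivial. A tight index remains tight along any chain from $\mu$ to $\lambda$. We may therefore assume $\lambda=\mu+\ve_i-\ve_j$ with $i<j$. The tight indices are then those with $l<i$ or $l\ge j$.

Put $\eta_l=B_l(\mu)-B_l(\lambda)$. It vanishes for $l=0$ and whenever $\mu_{l+1}=0$. Let $\eta$ be the maximum of $\eta_l$ over tight $l$, and suppose that $\eta>0$.

\smallskip\noindent\emph{Step 1: locating the maximum.}
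We claim that $\eta=\eta_m$ for some $m$ satisfying one of the conditions
\[
  \text{(I)}\ \ 1\le m<i\ \text{ and }\ \lambda_m>\lambda_{m+1},\qquad\qquad
  \text{(II)}\ \ m\ge j\ \text{ and }\ \mu_m>\mu_{m+1}>0.
\]
For $l<i$ or $l>j$, the sign of the increment $\eta_l-\eta_{l-1}=\pi_\lambda(l)-\pi_\mu(l)$ depends only on the common length $\lambda_l=\mu_l$.

Suppose that the maximum is attained at an index less than $i$, and let $m$ be the least such index. Then $m\ge1$ and the increment at $m$ is positive. Assume $\lambda_m=\lambda_{m+1}$. If $m+1<i$, the increment at $m+1$ is positive too, which contradicts maximality. If $m+1=i$, then as lists $\lambda=(\kappa,c,c,d-1)$ and $\mu=(\kappa,c,c-1,d)$, with $c=\lambda_m$ and $d=\mu_j$. In that case~\eqref{eq:tie} says $\pi_\lambda(m)\le\pi_\mu(m)$, again a contradiction. So (I) holds.

Otherwise let $m\ge j$ be the largest maximizing index. Then $\mu_{m+1}>0$ and the increment at $m+1$ is negative. Assume $\mu_m=\mu_{m+1}$. Since $\mu_j>\lambda_j\ge\mu_{j+1}$, we have $m>j$. The increment at $m$ is then negative too, so $\eta_{m-1}>\eta$ although $m-1$ is tight. So (II) holds.

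In both cases $\mu_m>\mu_{m+1}$. Also $\eta\le B_m(\mu)<1$.

\smallskip\noindent\emph{Step 2: a mean value identity.}
Fix this $m$. For a partition $\alpha$ with $m$ parts (zeros allowed) and a partition $\beta$, define
\begin{equation}\label{eq:B}
  B(\alpha\,|\,\beta)=\sum_{l:\,\beta_l>0}\tau^{m+l-1}\,\frac{G(\alpha,\beta-\ve_l)}{G(\alpha,\beta)}.
\end{equation}
Call the pair \emph{sorted} if $\alpha_m\ge\beta_1$. For a sorted pair, \eqref{eq:B} is the value of $B_m$ at the partition $(\alpha,\beta)$.

Split a partition $\nu$ of size at least $2$ as $\nu=(\alpha,\beta)$ after row $m$. Let $\nu[a]$ be the pair $(\alpha^{(a)}\,|\,\beta)$ if $a\le m$, and the pair $(\alpha\,|\,\beta^{(a-m)})$ if $a>m$. Then
\begin{equation}\label{eq:mean}
  B_m(\nu)=\sum\nolimits_a\pi_\nu(a)\,B(\nu[a]).
\end{equation}
Indeed, each pair $(\alpha\,|\,\beta^{(l)})$ is sorted and nonempty, so~\eqref{eq:rec} applies to it. Summing over nonzero rows only, we get
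\begin{align*}
  G(\nu)B_m(\nu)
  &=\sum_l\tau^{m+l-1}\Bigl(\sum_{a\le m}\tau^{a-1}G(\alpha^{(a)},\beta^{(l)})+G(\alpha,\beta^{(l)})\,B(\alpha\,|\,\beta^{(l)})\Bigr)\\
  &=\sum_{a\le m}\tau^{a-1}G(\alpha^{(a)},\beta)\,B(\alpha^{(a)}\,|\,\beta)+\sum_l\tau^{m+l-1}G(\alpha,\beta^{(l)})\,B(\alpha\,|\,\beta^{(l)}).
\end{align*}

\smallskip\noindent\emph{Step 3: comparison after one removal.}
Let $a$ and $b$ be nonzero rows of $\lambda$ and $\mu$ respectively. Suppose that no tight $l$ satisfies $a\le l<b$, and that either $a,b\le m$ or $a,b>m$. We claim that
\begin{equation}\label{eq:compare}
  B(\mu[b])\le B(\lambda[a]).
\end{equation}
Apply Lemma~\ref{lem:rows} to the first $m$ rows if $a,b\le m$, and to the remaining rows otherwise. It shows that each component of $\mu[b]$ is majorized by the corresponding component of $\lambda[a]$. The pair $\mu[b]$ is sorted, because $\mu_m>\mu_{m+1}$. If $\lambda[a]$ is sorted as well, \eqref{eq:compare} is the induction hypothesis.

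If $\lambda[a]$ is not sorted, then (II) holds and $a,b\le m$. So $\lambda[a]=(\gamma\,|\,\beta)$ and $\mu[b]=(\hat\gamma\,|\,\beta)$ with $\hat\gamma\prec\gamma$. Put $c=\beta_1\ge1$. Then $\gamma_m=c-1$, while all other parts of $\gamma$ and all parts of $\hat\gamma$ are at least $c$. Since $|\gamma|=|\hat\gamma|\ge mc$, there is a last index $k$ with $d:=\gamma_k>c$. Let $\tilde\gamma=\gamma-\ve_k+\ve_m$. This is a partition whose partial sums before $k$ are those of $\gamma$, and whose parts after $k$ all equal $c$. Hence $\hat\gamma\prec\tilde\gamma$. The pair $(\tilde\gamma\,|\,\beta)$ is sorted, so by induction
\[
  B(\hat\gamma\,|\,\beta)\le B(\tilde\gamma\,|\,\beta).
\]

It remains to show $B(\tilde\gamma\,|\,\beta)\le B(\gamma\,|\,\beta)$. As lists, $(\tilde\gamma,\beta)=(\kappa,c,c,d-1)$ and $(\gamma,\beta)=(\kappa,c,c-1,d)$ for some $\kappa$. Let $r$ be the multiplicity of $c$ in $\beta$. The terms $l\le r$ of~\eqref{eq:B} compare in the required direction by~\eqref{eq:tie}. The terms $l>r$ add up to $B_{m+r}(\tilde\xi)$ and $B_{m+r}(\xi)$, where $\tilde\xi$ and $\xi$ are the decreasing rearrangements of $(\tilde\gamma,\beta)$ and $(\gamma,\beta)$. Here $\tilde\xi\prec\xi$, both have size $N-1$, and both continue with $\beta_{r+1},\beta_{r+2},\ldots$ after row $m+r$. By induction $B_{m+r}(\tilde\xi)\le B_{m+r}(\xi)$. This proves~\eqref{eq:compare}.

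\smallskip\noindent\emph{Step 4: the contradiction.}
Let $u$ be uniform on $(0,1]$. Let $b$ be the row of $\mu$ at level $u$, and let $a$ be the row of $\lambda$ at level $u+\eta$, reduced modulo $1$ into $(0,1]$. By~\eqref{eq:mean},
\[
  \eta=\E\bigl[B(\mu[b])-B(\lambda[a])\bigr].
\]
Suppose $u\le1-\eta$. If $a\le l<b$, then $1-B_l(\mu)<u\le1-B_l(\lambda)-\eta$, so $\eta_l>\eta$ and $l$ is not tight. Since $\eta_m=\eta$, we also have $a\le m$ if and only if $b\le m$. By~\eqref{eq:compare}, the difference under the expectation is at most $0$.

The remaining event $u>1-\eta$ has probability $\eta$. On it the difference is at most $B(\mu[b])$, which is less than $1$ because $\mu[b]$ is sorted and nonempty and $m\ge1$. We obtain $\eta<\eta$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Let $\mu\prec\lambda$. Let $a$ and $b$ be the rows of $\lambda$ and $\mu$ at one uniformly chosen level. If $a\le l<b$, then $B_l(\mu)>B_l(\lambda)$, so $l$ is not tight by Proposition~\ref{prop:tails}. Lemma~\ref{lem:rows} gives $\mu^{(b)}\prec\lambda^{(a)}$.
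\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{corr}\label{cor:final}
Let $0\le q,t<1$ with $qt=0$. Then the equivalence in Conjecture~\ref{conj} holds. Moreover, $S_\mu\le S_\lambda$ on $[1,\infty)^n$ if and only if $\mu\prec_w\lambda$.
\end{corr}

\begin{proof}
Necessity follows from the degree argument of \citet{cgs}. With $k$ variables equal to $s$ and the others equal to $1$, the polynomial $S_\lambda$ has degree $\sigma_k(\lambda)$ in $s$ and nonnegative coefficients. Letting $s\to\infty$ gives $\mu\prec_w\lambda$. If the inequality holds on the whole orthant, then $k=n$ and $s\to0$ also give $|\mu|=|\lambda|$.

Sufficiency for $\prec$ is Theorem~\ref{thm:main}. For $\mu\prec_w\lambda$ we follow \citet{cs}. Let $\nu$ be the partition with $\sigma_k(\nu)=\min(\sigma_k(\lambda),|\mu|)$, so that $\mu\prec\nu\subseteq\lambda$. Theorems~\ref{thm:main} and~\ref{thm:cont} give $S_\mu\le S_\nu\le S_\lambda$ on $[1,\infty)^n$.
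\end{proof}

Since Theorem~\ref{thm:cont} holds for all $0\le q,t<1$, the same argument derives the weak majorization statement from Conjecture~\ref{conj} for every such pair of parameters.

\end{document}
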